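\documentclass[conference,10pt]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,bm,dsfont}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Esp}{E_{\text{sp}}}
\newcommand{\Er}{E_{\text{r}}}
\newcommand{\Rc}{R_{\text{crit}}}
\newcommand{\Pe}{\mathsf{P}_{\text{e}}}
\newcommand{\one}{\mathds{1}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lo}{\text{lo}}
\newcommand{\hi}{\text{hi}}

\begin{document}
\title{The Sphere Packing Bound for Classical-Quantum Channels below the Critical Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sphere packing bound of Dalai and Winter for constant composition codes over classical-quantum channels is now known to be tight above the critical rate. In this paper, we improve it at all the remaining rates. We prove that, for every channel with no two orthogonal states and every composition, the reliability function lies strictly below the sphere packing exponent at every positive rate below the critical one. We first obtain an explicit improved bound for channels with a singular state, and we then treat channels with invertible states. Finally, for non-orthogonal states with linearly independent supports, we determine the reliability function on an interval below the critical rate, where it equals the random coding exponent.
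\end{abstract}

\section{Introduction}
The sphere packing bound of Shannon, Gallager and Berlekamp \cite{sgb}, and its constant composition form due to Haroutunian \cite{har}, were carried over to classical-quantum channels by Dalai \cite{dalai} and by Dalai and Winter \cite{dw}. Cheng, Hsieh and Tomamichel \cite{cht} then improved the prefactor. The random coding exponent, obtained for pure states by Burnashev and Holevo \cite{bh}, was shown to be achievable for mixed states by Renes \cite{renes} and by Li and Yang \cite{ly}, and for every composition by Cheng and Liu \cite{cl}. The reliability function is thus known above the critical rate (see \cite{whmc} for a recent account).

Much less is known below that rate. Better bounds are available at low rates \cite{dalai}, \cite{dw}, and for classical channels the straight line bound \cite{sgb} propagates such improvements upward, although in general it is not known to reach the critical rate. For the binary symmetric channel, Barg and McGregor \cite{bm} and Burnashev \cite{bur} used linear programming bounds to show that the random coding exponent is exact just below the critical rate. We know of no result covering all rates below the critical one for general channels, even classical ones. Relaxing to non-signaling codes cannot give such a result, since these codes, with activation, attain the sphere packing exponent \cite{otb}. Dalai, Girardi and Lami \cite{dgl} recently showed that the rate where this exponent diverges need not be attained by zero-error list codes.

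In this paper, we show that for channels with no zero-error capacity the bound of \cite{dw} is tight \emph{only} from the critical rate upward. We then show that, for a class of channels which includes all finite constellations of coherent states, the random coding exponent is exact on an interval below the critical rate. We do not prove this last property for all channels.

The proofs work with the Gram matrix of the eigenvectors of the code states, as in \cite{bh}, and with the distributions of Nussbaum and Szko{\l}a \cite{ns}. They also use the canonical paths of Jerrum and Sinclair \cite{js} and a theorem of Wiegmann \cite{wieg}. Auxiliary channels were used for converse bounds in \cite{dalai}, \cite{dw}, and the small admixture in Section~\ref{sec:sing} is akin to the one by which Alrabiah and Guruswami \cite{ag} improve bounds on binary codes. The filter in Section~\ref{sec:exact} plays the role of the polynomial in a linear programming bound.

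\section{Definitions}
A channel assigns a density operator $S_x$ on a $d$-dimensional space $\mathcal H$ to each $x$ in a finite set $\mathcal X$. A code consists of words $\bm x_1,\dots,\bm x_M\in\mathcal X^n$, with product states $\bm S_m$, and of a POVM $\{\Pi_m\}$. We put $\Pe=\max_m\Tr \bm S_m(\one-\Pi_m)$. The reliability $E(R,P)$ is the supremum of $\limsup-\frac1n\log\Pe$ over sequences of constant composition codes whose rates tend to $R$ and whose compositions tend to $P$. A diagonal argument shows that it is attained.

We may assume that $P(x)>0$ for all $x$, by passing to a subcode in which the other symbols occur in a fixed pattern and deleting those positions. We may also assume that the supports of the $S_x$ span $\mathcal H$ and, by appending $o(n)$ constant symbols, that the composition is $P+O(1/n)$.

With $\alpha=1/(1+\rho)$ and $F$ ranging over density operators, let
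\begin{align*}
E_0(\rho)&=\min_F\Big[-(1+\rho)\sum_xP(x)\log \Tr S_x^\alpha F^{1-\alpha}\Big],\\
\Esp(R,P)&=\sup_{\rho\ge0}\,[E_0(\rho)-\rho R],
\end{align*}
and let $\Er(R,P)$ be the same supremum over $0\le\rho\le1$. The results of \cite{cl} and \cite{dw} are that, for $0<\varepsilon<R$,
\begin{equation}
\Er(R,P)\le E(R,P)\le \Esp(R-\varepsilon,P).
\label{eq:known}
\end{equation}

For $\rho>0$ the minimizing $F$ is unique and invertible, and
\begin{equation}
F^\alpha=\sum_x P(x)S_x^\alpha/a_x,\qquad a_x=\Tr S_x^\alpha F^{1-\alpha}.
\label{eq:fix}
\end{equation}
Indeed, in the variable $F^{1-\alpha}$ we are maximizing a concave increasing function on a strictly convex set. Moving a weight $v$ into the kernel of $F$ would gain order $v^{1-\alpha}$ and lose order $v$, and \eqref{eq:fix} is the Lagrange condition. Hence $F$ is continuous and $E_0$ is continuously differentiable in $\rho>0$. Also, $E_0$ is concave, being a minimum of negated perspectives of convex functions of $\alpha$. So $\Er(R,P)=\Esp(R,P)$ exactly when $R$ is at least the critical rate $\Rc=E_0'(1)$.

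Fix orthonormal eigenbases $e_{x,j}$ of $S_x$ and $\ket y$ of $F$, with eigenvalues $\lambda_{x,j}$ and $f_y$. An \emph{index} $u=(m,\bm j)$ labels a product eigenvector $e_u$ of $\bm S_m$, with eigenvalue $\lambda_u$. Its \emph{type} $\tau$ is the joint type of $(\bm x_m,\bm j)$. We put
\[
G(u,u')=\braket{e_u}{e_{u'}},\qquad \Sigma_\tau=\sum_{u\text{ of type }\tau}\ket{e_u}\bra{e_u}.
\]
For a matrix $Z$ on indices, $Z_{\tau\tau'}$, $Z_{mm'}$ and $Z_\cU$ denote the submatrices given by two types, two messages and a set $\cU$ of indices. We write $Z^\circ$ for $Z$ with the blocks $Z_{mm}$ set to zero, so that $G^\circ=G-\one$. Note that $G_{\tau\tau}$ and $\Sigma_\tau$ have the same nonzero spectrum. Finally, $Q_\sigma$ projects on the vectors $\ket{\bm y}$ of type $\sigma$.

We write $\lesssim$ for an inequality up to a factor $e^{o(n)}$, uniform in types and messages, and $\approx$ if it holds both ways. Polynomial factors, such as the number of types, are thus ignored. The letters $C,c$ denote positive constants which do not depend on $n$ or on the small parameters introduced in the proofs.

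Let $J(x,j,y)$ be a distribution with marginals $P$ on $x$ and $J_Y$ on $y$. With $\omega=|\braket{y}{e_{x,j}}|^2$, put
\[
D(J)=\EE_J\log\frac{J}{P\lambda\,\omega},\qquad I(J)=\EE_J\log\frac{J}{PJ_Y\omega}.
\]
Approximate $J$ within $O(1/n)$ by a type with no larger support, and let $\tau,\sigma$ be its marginals on $(x,j)$ and $y$. Counting the terms $|\braket{\bm y}{e_u}|^2$ of that joint type gives, with $H=H(J_Y)$,
\begin{equation}
\begin{gathered}
\Tr Q_\sigma\lesssim e^{nH},\qquad \Tr Q_\sigma\Sigma_\tau\gtrsim e^{n[H+R-I(J)]},\\
\lambda_\tau\approx e^{n[I(J)-D(J)-H]},
\end{gathered}
\label{eq:count}
\end{equation}
where $\lambda_\tau$ is the common value of $\lambda_u$ on the type $\tau$. The distribution $J_\rho=P\lambda^\alpha f^{1-\alpha}\omega/a_x$ has $y$-marginal $f$ by \eqref{eq:fix}, and differentiation gives
\begin{equation}
I(J_\rho)=E_0'(\rho),\qquad D(J_\rho)=E_0(\rho)-\rho E_0'(\rho).
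\label{eq:param}
\end{equation}

\section{Tightness of the Sphere Packing Bound}

\begin{theorem}
\label{th:main}
Assume that $\Tr S_xS_{x'}>0$ for all $x,x'$. Then, for every composition $P$,
\begin{align*}
E(R,P)&<\Esp(R,P) &&\text{if } 0<R<\Rc,\\
E(R,P)&=\Esp(R,P) &&\text{if } R\ge\Rc,\ R>0.
\end{align*}
\end{theorem}

\begin{remark}
The new statement is the first one. Its hypothesis says that the zero-error capacity vanishes. It cannot simply be removed, since for a noiseless channel both sides are infinite. Without the composition constraint the reliability equals $E(R,P)$ for some $P$. So it too is strictly below $\max_P\Esp(R,P)$ whenever this exceeds $\max_P\Er(R,P)$.
\end{remark}

The proof occupies Sections~\ref{sec:sing} and \ref{sec:inv}. We collect here the tools common to all cases. For a matrix $Z$ with singular values $s_i$, let
\[
K_h(Z)=\sum_i s_i\min(s_i,h).
\]
Separating the singular values at $h$ gives $Z=Z_1+Z_2$ with
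\begin{equation}
\|Z_1\|_2^2+h\|Z_2\|_1=K_h(Z).
\label{eq:split}
\end{equation}
Conversely, every splitting has $K_h(Z)\le\|Z_1\|_2^2+2h\|Z_2\|_1$, as is seen by pairing it with $Z$ clipped at $h$. Hence $K_h$ is subadditive up to a factor $2$ over any number of disjoint submatrices, and up to a factor $2k$ over $k$ arbitrary summands, and $K_h(Z^\circ)\le4K_h(Z)$. Multiplying $Z$ by a matrix of norm $v$ multiplies $K_h$ by at most $\max(v,v^2)$. For $v\ge1$ we have $K_{vh}\le vK_h$, so $\|Z\|_2^2\le vK_h(Z)$ if $\|Z\|\le vh$.

For $Z\ge0$ we also use the tail $t(Z,\kappa)=\Tr(Z-e^{n\kappa})_+$. It is monotone in $Z$ and does not increase under compression. By convexity, the tail of a sum of polynomially many terms is at most the sum of their tails at $\kappa-o(1)$. The eigenvalues above $e^{n\kappa}$ add up to at most $2t(Z,\kappa-o(1))$, and
\begin{equation}
K_h(Z)\le2\int_0^h\Tr(Z-v)_+\,dv .
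\label{eq:layer}
\end{equation}

\begin{lemma}
\label{lem:gram}
If $\lambda_u\ge\lambda>0$ for all $u\in\cU$, then
\[
\Tr(G_\cU-2)_+\le K_1(G_\cU^\circ)\le18M\Pe/\lambda .
\]
\end{lemma}
\begin{IEEEproof}
The first inequality is immediate. Let $\Psi$ and $\Phi$ have columns $e_u$ and $\Pi_me_u$, for $u=(m,\bm j)\in\cU$. Then $\Phi\Phi^*\le\sum_m\Pi_m^2\le\one$, so
\[
\Tr\sqrt{G_\cU}=\|\Psi\|_1\ge\Tr\Phi^*\Psi\ge|\cU|-M\Pe/\lambda .
\]
Thus $\Tr(\sqrt{G_\cU}-\one)^2\le2M\Pe/\lambda$. It remains to note that $|g-1|\min(|g-1|,1)\le9(\sqrt g-1)^2$ for $g\ge0$.
\end{IEEEproof}

\section{Channels with a Singular State}
\label{sec:sing}
Let $S_x^0$ be the support projector of $S_x$. Define $E_0^\gamma$ and $\Esp^\gamma$ as before, but with the unnormalized operators $S_x+\gamma^2(\one-S_x^0)$ in place of $S_x$. Let $\lambda_{\min}$ be the least positive $\lambda_{x,j}$.

\begin{theorem}
\label{th:pert}
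Assume that $\mu=\min_{x,x'}\Tr S_xS_{x'}>0$, and let $\Gamma=|\mathcal X|^2d^2/(\mu\lambda_{\min})$. For all $R,\gamma>0$,
\[
E(R,P)\le\Esp^\gamma(R,P)+2\log(1+\Gamma\gamma).
\]
\end{theorem}
\begin{IEEEproof}
We apply \eqref{eq:count} and \eqref{eq:param} to the perturbed operators, which have the same eigenvectors. Since $E_0^\gamma$ is bounded above, for any $\varepsilon>0$ some $J=J_\rho$ has $I(J)<R$ and $D(J)\le\Esp^\gamma(R,P)+\varepsilon$. (Take $I(J_\rho)$ just below $R$ if possible, and $\rho$ near $0$ otherwise.) With $\tilde\lambda$ the perturbed eigenvalue on the type $\tau$,
\begin{equation}
K_1(G^\circ_{\tau\tau})\ge\Tr Q_\sigma(\Sigma_\tau-2)\gtrsim Me^{-nD(J)}/\tilde\lambda .
\label{eq:flat}
\end{equation}

Each index of type $\tau$ has the same number $k$ of positions with $\lambda_{x,j}=0$. Cut $G^\circ_{\tau\tau}$ into submatrices by fixing these positions for the row and for the column, and then the letters $(x,j)$ of both on the union of the two sets. There are at most $\binom nk^2(|\mathcal X|d)^{4k}$ submatrices.

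For each $x,x'$ there are eigenvectors of $S_x,S_{x'}$ with positive eigenvalues and squared overlap at least $\mu$. Substitute them in the at most $2k$ fixed positions. This shows that each submatrix is a multiple, of modulus at most $\mu^{-k}$, of a submatrix of $G^\circ$ on indices with $\lambda_u\ge\tilde\lambda(\lambda_{\min}/\gamma)^{2k}$. By Lemma~\ref{lem:gram},
\[
\tilde\lambda K_1(G^\circ_{\tau\tau})\le36M\Pe\Big[\tbinom nk(\Gamma\gamma)^k\Big]^2\le36M\Pe(1+\Gamma\gamma)^{2n}.
\]
Comparison with \eqref{eq:flat} proves the theorem.
\end{IEEEproof}

Since $\Esp^\gamma\le\Esp$, letting $\gamma\to0$ gives $E\le\Esp$. With \eqref{eq:known}, this proves the second statement of Theorem~\ref{th:main}.

We now prove the first one when some $S_x$ is singular. Since $\Esp^\gamma$ is finite, we may assume that $\Esp(R,P)$ is finite. As $R<\Rc$, there is $\rho_1>1$ such that $E_0(\rho)-\rho R$ stays a fixed amount below $\Esp(R,P)$ for $\rho\le\rho_1$. The same is true where $E_0(\rho)<\rho R$.

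For all other $\rho$, some $x$ has $\Tr(\one-S_x^0)F^{1-\alpha}\ge c$. For bounded $\rho$ this holds because $F$ is invertible and continuous. For large $\rho$, the inequalities $E_0(\rho)\ge\rho R$ and $a_x\ge\lambda_{\min}^\alpha\Tr S_x^0F$ force $\Tr S_x^0F\le e^{-R/2}$ for some $x$. Using this $F$ in $E_0^\gamma$, we get for small $\gamma$
\[
\Esp^\gamma(R,P)\le\Esp(R,P)-c\gamma^{2/(1+\rho_1)}.
\]
The gain exceeds the cost $2\Gamma\gamma$ when $\gamma$ is small, as required.

\section{Channels with Invertible States}
\label{sec:inv}
Here the perturbation above has no effect, and we argue by contradiction. Suppose that a sequence of codes attains $\Esp(R,P)$ at a rate $0<R<\Rc$. Since $E_0$ is bounded, $E_0'(\rho)=R$ for some $\rho>1$. We fix this $\rho$, so that $\alpha<1/2$, and the corresponding $F$. The plan is to show that the Gram matrix of such a code has few large eigenvalues. Removing them then only reweights the pairs of codewords, and a computation on a single pair gives the contradiction.

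\subsection{Normalization}
Let $\tau^*$ be the $(x,j)$-marginal of $J_\rho$, and put
\[
N=e^{nH(f)},\quad \hat F=NF^{\otimes n},\quad \hat S_m=e^{-n\EE_{\tau^*}\log\lambda}\bm S_m .
\]
We write $e^{n\ell}$ for the eigenvalue of $\hat S_m$ on the type $\tau$, and $e^{n\nu}$ for that of $\hat F$ on $Q_\sigma$. Primes and subscripts on $\ell$ and $\nu$ follow those on the types. By \eqref{eq:param}, $I(J_\rho)=R$ and $D(J_\rho)=\Esp(R,P)$. These identities give
\begin{equation}
M\Pe\, e^{-n\EE_{\tau^*}\log\lambda}\lesssim N,\qquad \sum_m\Tr\hat S_m^\alpha\hat F^{1-\alpha}\approx N .
\label{eq:norm}
\end{equation}
Hence, using Lemma~\ref{lem:gram} for the first line,
\begin{align}
\Tr(G_\cU-2)_+\le K_1(G^\circ_{\cU})&\lesssim Ne^{-n\min_\cU\ell},\label{eq:A}\\
\Tr Q_\sigma\Sigma_\tau&\lesssim Ne^{-n[\alpha\ell+(1-\alpha)\nu]}.\label{eq:B}
\end{align}

The distribution $J^F=Pf\omega$ also has $y$-marginal $f$. Let $\tau^F$ be its $(x,j)$-marginal, and let $\tau(\theta)=\tau^*+\theta(\tau^*-\tau^F)$. At $\tau(\theta)$ we have $\ell=\theta\bar\ell$, where
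\[
\alpha\bar\ell=D(J_\rho\|J^F)+D(J^F\|J_\rho)>0 .
\]
By convexity, $I((1-\eta)J_\rho+\eta J^F)\le(1-\eta)R$. So \eqref{eq:count} gives types $\tau_0\to\tau(-\eta)$ and $\sigma_0\to f$ with
\begin{equation}
\Tr Q_{\sigma_0}\lesssim N,\qquad \mathsf m:=\Tr Q_{\sigma_0}\Sigma_{\tau_0}\gtrsim Ne^{n\eta R}.
\label{eq:base}
\end{equation}
The parameter $\eta>0$ is always chosen last.

\subsection{Truncating a Product Matrix}
Let $A\ge0$ be a matrix on indices of the form
\[
A(u,u')=c_n\prod_i a(x_{m,i},j_i;x_{m',i},j_i'),
\]
where $a$ is a fixed function and no block $a(x,\cdot\,;x',\cdot)$ vanishes. Let $\Theta$ be the direct sum over $\tau$ of the spectral projectors of $A_{\tau\tau}$ on $[0,h]$. Put $X=\Theta A\Theta$, and let $t_\tau$ be the sum of the eigenvalues of $A_{\tau\tau}$ above $h$.

\begin{lemma}
\label{lem:rigid}
Suppose that $h\max(t_\tau,t_{\tau'})\lesssim\delta e^{-n\varphi(\tau,\tau')}$ for a fixed concave Lipschitz function $\varphi$. Then there is a matrix $A^w$, with blocks $w_{mm'}A_{mm'}$ for some scalars $w_{mm'}$, such that
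\[
K_h\big((A-X)_{\tau\tau'}\big)+\|(X-A^w)_{\tau\tau'}\|_2^2\lesssim\delta e^{-n\varphi(\tau,\tau')}.
\]
\end{lemma}
\begin{IEEEproof}
Since $A$ is a Gram matrix, $\|X_{\tau\tau'}\|\le h$. In the block $(\tau,\tau')$, the matrices $(\one-\Theta)A\Theta$ and $\Theta A(\one-\Theta)$ have squared Hilbert--Schmidt norms at most $ht_\tau$ and $ht_{\tau'}$. The matrix $(\one-\Theta)A(\one-\Theta)$ has trace norm at most $\sqrt{t_\tau t_{\tau'}}$ there. This bounds the first term.

Fix a position $i$ and the types of the row and column on the other positions. Let $Z[b]$ be the submatrix of $Z$ given by the letters $b=(x,j;x',j')$ at position $i$. If $b$ and $\tilde b$ have the same $x,x'$, then $a(\tilde b)A[b]=a(b)A[\tilde b]$. So $a(\tilde b)X[b]-a(b)X[\tilde b]$ does not change when $X$ is replaced by $X-A$. It also has norm $O(h)$. Therefore
\begin{equation}
\|a(\tilde b)X[b]-a(b)X[\tilde b]\|_2^2\lesssim\delta e^{-n\varphi}.
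\label{eq:local}
\end{equation}
Taking $a(b)=0\ne a(\tilde b)$ bounds the entries of $X$ where $A$ vanishes.

For fixed $m,m'$, consider the remaining entries $\xi=(\bm j,\bm j')$, and put $g=X/A$ and $\pi=e^{n\varphi}|A|^2$. Let
\[
\mathcal E_{mm'}=\sum\pi(\xi)|g(\xi)-g(\tilde\xi)|^2,
\]
summed over pairs which differ in one position. By \eqref{eq:local}, $\sum_{m,m'}\mathcal E_{mm'}\lesssim\delta$.

Join any two entries $\xi,\xi'$ by changing the positions one at a time, in a uniformly random order. Let $\zeta_i$ be the $i$-th entry on the path, and let $\zeta_i'$ be made of the letters of $\xi,\xi'$ not used in $\zeta_i$. By Hoeffding's inequality for sampling without replacement, with probability at least $1/2$ all these entries have types within $o(1)$ of the segment between the types of $\xi$ and $\xi'$. The product form of $A$ and the concavity of $\varphi$ then give $\pi(\xi)\pi(\xi')\lesssim\pi(\zeta_i)\pi(\zeta_i')$. For a fixed order and $i$, the map $(\xi,\xi')\mapsto(\zeta_i,\zeta_i')$ is a bijection. Applying Cauchy--Schwarz along the path, we obtain
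\[
\sum_{\xi,\xi'}\pi(\xi)\pi(\xi')|g(\xi)-g(\xi')|^2\lesssim\mathcal E_{mm'}\sum_{\zeta'}\pi(\zeta').
\]
So $\sum\pi|g-w_{mm'}|^2\lesssim\mathcal E_{mm'}$, where $w_{mm'}$ is the $\pi$-mean of $g$. Summing over $m,m'$ completes the proof.
\end{IEEEproof}

\subsection{All States Commute with $F$}
This case includes the classical channels with positive transition probabilities. We take the $e_{x,j}$ to be eigenvectors of $F$, with eigenvalues $f_{x,j}$. Then $\hat F$ is constant on each type $\tau$, and we call its value $e^{n\nu}$. We have $\nu=0$ at every $\tau(\theta)$, and
\begin{equation}
\Tr\Sigma_\tau\approx Ne^{-n[\alpha\ell+(1-\alpha)\nu+D(\tau\|\tau^*)]}.
\label{eq:size}
\end{equation}

\begin{lemma}
\label{lem:tail1}
If $r$ is small, $|\tau-\tau^*|\le r$ and $2\le e^{n\kappa}\le e^{nr}$, then $t(\Sigma_\tau,\kappa)\lesssim Ne^{-n(\ell+\rho\kappa-Cr^2)}$.
\end{lemma}
\begin{IEEEproof}
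Let $C'$ be a large constant. If $\kappa\le2C'r^2$ or $r=o(1)$, use \eqref{eq:A}. Otherwise, since $\bar\ell>0$, we can write $\tau=(1-v)\tau'+v\tau^F$ up to rounding, with $v=O(r)$ and
\[
\alpha[(\ell'-\nu')-(\ell-\nu)]=\kappa-C'r^2 .
\]
The channel $\mathcal M(Z)=(1-v)Z+v(\Tr Z)F$ fixes $F$. On each eigenbasis it acts by resampling the letter $j$ from $f_{x,\cdot}$ with probability $v$. So it takes the type $\tau'$ to $\tau$ with probability $e^{-o(n)}$. By symmetry, $\varrho\,\mathcal M^{\otimes n}(\Sigma_{\tau'})\gtrsim\Sigma_\tau$, where $\varrho=\Tr\Sigma_\tau/\Tr\Sigma_{\tau'}$.

A channel does not increase the trace of the positive part. Applying this to $\Sigma_{\tau'}-2e^{-n\nu'}\hat F$ and using \eqref{eq:A} gives
\[
\Tr\big(\Sigma_\tau-\varrho e^{n(\nu-\nu')+o(n)}\big)_+\lesssim\varrho Ne^{-n\ell'}.
\]
By \eqref{eq:size}, the threshold on the left is at most $e^{n\kappa}$. The right hand side has the claimed form, since $(1-\alpha)/\alpha=\rho$.
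\end{IEEEproof}

Fix a small $\kappa$ and put $h=e^{n\kappa}$. Lemma~\ref{lem:rigid} applies to $A=G$ with
\[
\delta=Ne^{-n(\rho-1)\kappa/2},\quad\varphi=-C(|\tau-\tau^*|+|\tau'-\tau^*|).
\]
Its hypothesis follows from Lemma~\ref{lem:tail1} if $|\tau-\tau^*|\le\kappa$, and from \eqref{eq:A} otherwise. For a union $\cU$ of types, let $n_{mm'}(\cU)=\|(G_\cU)_{mm'}\|_2^2$ and
\[
W(\cU)=\sum_{m\ne m'}|w_{mm'}|^2n_{mm'}(\cU).
\]
If these types are within $C\theta$ of $\tau^*$, then $W(\cU)$ and $K_h(G_\cU^\circ)$ bound each other, up to a factor $e^{o(n)}$ and an additive term $\delta e^{nC\theta}$. This term is negligible below, because we take $\theta$ much smaller than $\kappa$.

We choose small parameters in the order $\varepsilon,\zeta,\theta,\eta$. Let $\cU_\pm$ consist of the types within $C\varepsilon\theta$ of $\tau(\pm\theta)$. Then
\begin{equation}
\begin{gathered}
W(\tau_0)\gtrsim N,\qquad W(\cU_+)\lesssim Ne^{n\theta(-\bar\ell+C\varepsilon)},\\
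W(\cU_-)\lesssim Ne^{n\theta(2\alpha\bar\ell+C\varepsilon)}.
\end{gathered}
\label{eq:three}
\end{equation}
The first bound follows from \eqref{eq:base}. For the second, \eqref{eq:A} controls the eigenvalues up to $e^{o(n)}$. Lemma~\ref{lem:tail1} controls the others, because $(1-\rho)\kappa'+C\kappa'^2$ decreases for $0\le\kappa'\le\kappa$. For the third we use \eqref{eq:layer}, with the trace bound \eqref{eq:size} below the level $e^{n\alpha\bar\ell\theta}$ and Lemma~\ref{lem:tail1} above it.

Now fix $m,m'$, and let $V$ be the joint type of the two codewords. The distribution
\[
\Omega=V(x,x')f_{x,j}|\braket{e_{x,j}}{e_{x',j'}}|^2
\]
has both marginals equal to $\tau^F$, up to $O(1/n)$. The entries of joint type $L$ contribute $\approx Ne^{-n[\nu+D(L\|\Omega)]}$ to $n_{mm'}$. Let $L$ give the largest contribution to $n_{mm'}(\tau_0)$. Put $L_\pm=L\pm\theta(L-\Omega)$ on the pairs $(x,x')$ with $V(x,x')\ge\varepsilon$, and $L_\pm=L$ on the others. The marginals of $L_\pm$ lie in $\cU_\pm$.

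Suppose that $L\ge\zeta\Omega$ on all the modified entries. Then $L_+\ge0$, and Taylor's formula gives
\[
D(L_+\|\Omega)+D(L_-\|\Omega)\le2D(L\|\Omega)+C\theta^2/\zeta .
\]
Otherwise, a modified entry with $\Omega\ge c\varepsilon$ has $L<\zeta\Omega$. The slope of $v\log v$ near zero then gives
\[
D(L_-\|\Omega)-D(L\|\Omega)\le\theta[C+c\varepsilon\log(\zeta+\theta)]\le-3\bar\ell\theta .
\]
In both cases, writing $n_\pm=n_{mm'}(\cU_\pm)$,
\[
n_{mm'}(\tau_0)\lesssim e^{nC\varepsilon\theta}\big[\sqrt{n_+n_-}+e^{-3n\bar\ell\theta}n_-\big].
\]
Multiply by $|w_{mm'}|^2$ and sum. Cauchy--Schwarz and \eqref{eq:three} give $1\lesssim e^{n\theta[C\varepsilon-(1/2-\alpha)\bar\ell]}$, which is false for small $\varepsilon$.

\subsection{Some State $S_{x_0}$ Does Not Commute with $F$}
Let $U=(U_x)$ range over the torus of unitaries diagonal in the bases $e_{x,j}$, and put $U_m=\bigotimes_iU_{x_{m,i}}$. Let $\chi_\tau(U)$ be the eigenvalue of $U_m$ on the type $\tau$. The projector on that type is $\int\bar\chi_\tau(U)U_m\,dU$. In the same way, $Q_\sigma=\int\bar\chi_\sigma(W)W^{\otimes n}dW$, with $W$ unitary and diagonal in the basis $\ket y$.

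\begin{lemma}
\label{lem:tail2}
For every $\varepsilon>0$ there is $r_0>0$ such that, whenever $r=|\ell|+|\nu|+|\kappa|\le r_0$,
\[
t(Q_\sigma\Sigma_\tau Q_\sigma,\kappa)\lesssim Ne^{-n(\ell+\rho\kappa-\varepsilon r)}.
\]
\end{lemma}
\begin{IEEEproof}
If $r=o(1)$ this is \eqref{eq:B}, so we take $r$ bounded away from zero. Let $Z=F^{(1-\alpha)/2}S_x^{\alpha/2}$. Minimizing over unitaries $O$,
\[
\|ZU_xZ^*\|_1=a_x-\tfrac12\min_O\|ZU_x-OZ\|_2^2,
\]
while $\|[Z^*Z,U_x]\|_2\le2\|Z\|\,\|ZU_x-OZ\|_2$. For $x=x_0$, the matrix $Z^*Z$ has a nonzero entry between two eigenvectors $j_1,j_2$ with different eigenvalues. If $z_1,z_2$ are the corresponding entries of $U_{x_0}$, then
\begin{equation}
\|ZU_{x_0}Z^*\|_1\le a_{x_0}(1-c|z_1-z_2|^2).
\label{eq:decay}
\end{equation}

Let $B$ project on the eigenvalues of $Q_\sigma\Sigma_\tau Q_\sigma$ above $e^{n\kappa}$. For $i\in\mathbb Z$, obtain $\tau^i$ from $\tau$ by turning $i$ letters $(x_0,j_1)$ into $(x_0,j_2)$, with $\Sigma_{\tau^i}=0$ if this is impossible. Put $b_i=e^{n\alpha(\ell^i-\ell)}\Tr B\Sigma_{\tau^i}$. It suffices to bound $b_0$, and we note that $b_0\ge e^{n\kappa}\Tr B$. Up to the factor $e^{-n[\alpha\ell+(1-\alpha)\nu]}$, $b_i$ equals
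\[
\int\bar\chi_{\tau^i}(U)\sum_m\Tr B\hat F^{(1-\alpha)/2}\hat S_m^\alpha U_m\hat F^{(1-\alpha)/2}\,dU .
\]
Taking a $k$-th difference in $i$ multiplies the integrand by a factor of modulus $|z_1-z_2|^k$. By \eqref{eq:norm} and \eqref{eq:decay}, all $k$-th differences are therefore
\begin{equation}
\lesssim Ne^{nr}\max_{v\ge0}v^ke^{-cnv^2}\le Ne^{nr}(Ck/n)^{k/2}.
\label{eq:diff}
\end{equation}

Let $k=\lceil\varepsilon'rn\rceil$, with $\varepsilon'$ small in terms of $\varepsilon$. Choose $k$ consecutive nodes $i$ with
\[
\kappa-3\varepsilon r\le\alpha(\ell^i-\ell)\le\kappa-2\varepsilon r .
\]
They satisfy $|i|\le Cnr$. Since $\Tr B\Sigma\le2\Tr B+\Tr(\Sigma-2)_+$, the bound \eqref{eq:A} gives at each node
\[
b_i\le2e^{-2n\varepsilon r}b_0+Ne^{-n[\ell+\rho(\kappa-3\varepsilon r)]+o(n)}.
\]
Newton's interpolation formula expresses $b_0$ through these values and $k$-th differences. The absolute values of the coefficients add up to at most $(k+1)2^k\binom{\lceil Cnr\rceil+k}{k}\le e^{n\varepsilon r}$. The terms containing $b_0$ can be absorbed on the left. If $r_0$ is small, \eqref{eq:diff} is below $Ne^{-n(\ell+\rho\kappa)}$. This proves the lemma, after renaming $\varepsilon$.
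\end{IEEEproof}

We now choose small parameters in the order $\gamma,s,\kappa,\eta$, each in terms of the preceding ones, and put $h=e^{n\kappa}$. We identify the block $(m,m')$ of a matrix with an operator on $\mathcal H^{\otimes n}$, written in the eigenbases of $\bm S_m$ and $\bm S_{m'}$.

\emph{Step 1: truncation.} Let $A_{mm'}=\hat S_m^{-s/2}\hat F^s\hat S_{m'}^{-s/2}$ and $\rho_1=(1+\rho)/2$. We claim that
\begin{equation}
t_\tau\lesssim Ne^{-n(\ell-s|\ell|+\rho_1\kappa)}.
\label{eq:ttau}
\end{equation}
The matrix $A_{\tau\tau}$ is a sum over $\sigma$ of positive matrices with the nonzero spectrum of $e^{ns\Delta}Q_\sigma\Sigma_\tau Q_\sigma$, where $\Delta=\nu-\ell$. Divide the tail of one term at $\kappa$ by $Ne^{-n\ell}$. The exponent of the quotient is at most
\begin{itemize}
\item $s\Delta$ if $\Delta\le0$, by \eqref{eq:A};
\item $-(1-\alpha-s)\Delta$, by \eqref{eq:B};
\item $-\rho\kappa+(1+\rho)s\Delta+s^2r$ if $r=|\ell|+|\nu|+|\kappa-s\Delta|$ is small in terms of $s$, by Lemma~\ref{lem:tail2}.
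\end{itemize}
The first two bounds suffice if $s|\ell|\ge\rho\kappa$, if $s\Delta\le-\rho\kappa$, or if $\Delta\ge4\rho\kappa$. Otherwise $r\le C\kappa/s$, and the third is at most $-\rho\kappa+Cs\kappa$. This proves \eqref{eq:ttau}. So Lemma~\ref{lem:rigid} applies with
\[
\delta=Ne^{-n(\rho_1-1)\kappa},\quad\varphi=\min(\ell,\ell')-s|\ell|-s|\ell'| .
\]

We next bound $A^\circ$. Apart from scalar factors $e^{O(ns)}$ on rows and columns, it equals $G^\circ B$, where $B$ is block diagonal with blocks $\hat F^s$. From $\|\hat S_m^{\pm1}\hat F^s\hat S_m^{\mp1}\|\le e^{nCs}$ we get $\|B_{\tau''\tau'}\|\le e^{n(Cs-|\ell''-\ell'|)}$. Summing over $\tau''$ and using \eqref{eq:A},
\[
K_h(A^\circ_{\tau\tau'})\lesssim Ne^{n[Cs-\min(\ell,\ell')]}.
\]
Since $\|X^\circ_{\tau\tau'}\|\le2h$, Lemma~\ref{lem:rigid} now gives
\begin{equation}
\sum_{m\ne m'}|w_{mm'}|^2\pi_{mm'}\lesssim Ne^{nCs},
\label{eq:weights}
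\end{equation}
where $\pi_{mm'}$ is the sum of $e^{n\varphi}|A|^2$ over the block $(m,m')$.

\emph{Step 2: a correlated matrix.} Let $\beta=1/2-\alpha>0$ and
\[
(T_\sigma)_{mm'}=\hat S_m^{\alpha/2}\hat F^\beta Q_\sigma\hat S_{m'}^{\alpha/2}.
\]
Put $k=\lceil\gamma n\rceil$. Call a type \emph{near} if it is obtained from $\tau_0$, or from $\sigma_0$, by changing at most $k$ letters. Near types have $|\ell|,|\nu|\le C_0\gamma$. Let $r=C_1\gamma$, where the large constant $C_1$ is fixed in Step 3.

For near $\sigma$, restrict $T_\sigma$ to the near types $\tau$, and separate its spectrum at $e^{n(r+\nu/2)}$ into $T_\sigma^\lo+T_\sigma^\hi$. By \eqref{eq:B}, the restriction has trace $\lesssim Ne^{-n\nu/2}$. Given $\varepsilon>0$ and small enough $\gamma$, Lemma~\ref{lem:tail2} bounds its tail at $\kappa'+\nu/2$ by $Ne^{-n(\nu/2+\rho\kappa'-\varepsilon r)}$ for $0\le\kappa'\le r$. With \eqref{eq:layer}, this gives
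\begin{equation}
\|T_\sigma^\lo\|_2^2\lesssim Ne^{n\varepsilon r},\quad \|T_\sigma^\hi\|_1\lesssim Ne^{-n[(\rho-\varepsilon)r-C_0\gamma]}.
\label{eq:lohi}
\end{equation}

Let $T_0$, $T_0^\lo$, $A_0$, $A^w_0$ and $X_0$ be the $(\tau_0,\tau_0)$ blocks of $T_{\sigma_0}$, $T^\lo_{\sigma_0}$, $A$, $A^w$ and $X$. We have $0\le T_0^\lo\le T_0$. By Lemma~\ref{lem:tail2}, $t(T_0,\kappa')\lesssim Ne^{n[C\eta-(\rho-\varepsilon)\kappa']}$ for $0\le\kappa'\le2r$. So \eqref{eq:layer} gives the sharper bound
\begin{equation}
\|T_0^\lo\|_2^2\lesssim Ne^{nC\eta}.
\label{eq:sharp}
\end{equation}

Up to a factor $e^{O(n\eta)}$, $T_0$ is the Gram matrix $\tilde T$ of the vectors $Q_{\sigma_0}e_u$ with $u$ of type $\tau_0$. We have $\Tr\tilde T=\mathsf m$ and $\tilde T\le A_0$, and $\tilde T$ has rank at most $\Tr Q_{\sigma_0}$. Hence, by \eqref{eq:base} and \eqref{eq:ttau},
\[
\Tr\tilde TX_0\ge\|\Theta\tilde T\Theta\|_2^2\ge\frac{(\mathsf m-t_{\tau_0})^2}{\Tr Q_{\sigma_0}}\gtrsim\mathsf m\,e^{n\eta R}.
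\]
Since $X_0\le A_0$, the blocks $m=m'$ contribute at most
\[
\sum_\sigma e^{ns(\nu-\ell_0)}\min(\mathsf m,\Tr Q_\sigma\Sigma_{\tau_0})\lesssim\mathsf m\,e^{nCs\eta},
\]
by \eqref{eq:B}. This is negligible, so $\Tr T_0X_0^\circ\gtrsim Ne^{-nC\eta}$. Replacing $T_0$ by $T_0^\lo$ changes the trace by at most $2h\|T^\hi_{\sigma_0}\|_1$. Then replacing $X_0$ by $A_0^w$ changes it by $\lesssim e^{nC\eta}\sqrt{N\delta}$, by \eqref{eq:sharp}. Both changes are negligible, and therefore
\begin{equation}
|\Tr T_0^\lo(A_0^w)^\circ|\gtrsim Ne^{-nC\eta}.
\label{eq:corr}
\end{equation}

\emph{Step 3: a reproducing identity.} Let $T_W=\sum_\sigma\chi_\sigma(W)T_\sigma$. Each block of $T_W$ is a multiple of a tensor product of the matrices
\[
v_W=S_x^{\alpha/2}F^\beta WS_{x'}^{\alpha/2}.
\]
On the Hilbert--Schmidt space of one position, consider
\begin{equation}
\one-c_0\big(\|v_W\|_2^2\,\one-\ket{v_W}\bra{v_W}\big),
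\label{eq:damp}
\end{equation}
where $c_0$ is a small positive constant. This is a self-adjoint contraction which fixes $v_W$ and strictly shortens every vector not parallel to $v_W$. Let $\cD_W$ act on each block by applying \eqref{eq:damp} at $k$ positions, averaged over all choices of these positions. Then $\cD_WT_W=T_W$, so
\[
T_{\sigma_0}=\int\bar\chi_{\sigma_0}(W)\,\cD_WT_W\,dW .
\]

The map $\cD_W$ changes at most $k$ letters of an index. Moreover, the entries of \eqref{eq:damp} are combinations of $1$ and the products $W_{yy}\bar W_{y'y'}$. So only near types $\tau$ and $\sigma$ contribute to the $(\tau_0,\tau_0)$ block of the integral. In that block we may replace $T_W$ by $T_W^\lo+T_W^\hi$, where $T_W^\lo=\sum_{\sigma\text{ near}}\chi_\sigma(W)T_\sigma^\lo$ and $T_W^\hi$ is defined likewise. Let $Y$ be the contribution of $T_W^\lo$.

At one position, $\cD_W$ is a bounded combination of maps which copy a submatrix to another place. So it increases the operator norm and the trace norm by at most $C^k\le e^{nC_0\gamma}$, after enlarging $C_0$. Thus $\|T_0^\lo-Y\|\lesssim e^{n(r+2C_0\gamma)}$. The same difference can be written using the matrices $T_\sigma^\hi$ alone, which bounds its trace norm. For $\varepsilon\le(\rho-1)/2$ and $C_1=(8C_0+4)/(\rho-1)$, \eqref{eq:lohi} gives
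\begin{equation}
\|T_0^\lo-Y\|_2^2\le\|T_0^\lo-Y\|\,\|T_0^\lo-Y\|_1\lesssim Ne^{-2n\gamma}.
\label{eq:repro}
\end{equation}

\emph{Step 4: one pair of codewords.} We claim that
\begin{equation}
\|\cD_W(A_0)_{mm'}\|_2\lesssim e^{n(C\eta-c\gamma)}\sqrt{\pi_{mm'}}.
\label{eq:pair}
\end{equation}
We have $\varphi=\min(p\ell+p'\ell')$, where $(p,p')$ ranges over the points within $s$, in each coordinate, of the segment from $(1,0)$ to $(0,1)$. The exponent of the sum of $|A|^2$ over the entries of a given joint type is concave in that type. By the minimax theorem, there is thus such a point $(p,p')$ for which
\[
g=\hat S_m^{p/2}A_{mm'}\hat S_{m'}^{p'/2}\quad\text{satisfies}\quad\|g\|_2^2\lesssim\pi_{mm'} .
\]
Up to a factor $e^{O(n\eta)}$, the matrix $(A_0)_{mm'}$ is an average, with phases, of the tensor products $U_mgU'_{m'}$. Their factors are proportional to
\begin{equation}
U_xS_x^{(p-s)/2}F^sS_{x'}^{(p'-s)/2}U'_{x'} .
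\label{eq:factor}
\end{equation}

Suppose that $p\ge p'$, the other case being symmetric. We show that for $s=0$ and $x=x_0$ the matrix \eqref{eq:factor} is not parallel to $v_W$. If it were, then $Z=F^\beta W$ would equal $Z_1Z_2$, where $Z_1$ is a multiple of $U_xS_x^{(p-\alpha)/2}$ and $Z_2=S_{x'}^{(p'-\alpha)/2}U'_{x'}$. These three matrices are normal and invertible, and we can argue as in Wiegmann's theorem \cite{wieg}. The matrix $Z'=Z_2Z_1$ has the same eigenvalues and Hilbert--Schmidt norm as $Z$, so it is normal. From $ZZ_1=Z_1Z'$, the Fuglede--Putnam theorem gives $Z_1^*Z=Z'Z_1^*$. Hence $Z_1Z_1^*$ commutes with $Z$, and so with $Z^*Z=F^{2\beta}$. As $p\ge1/2>\alpha$, this makes $S_{x_0}$ commute with $F$, a contradiction.

By compactness, for small $s$ the map \eqref{eq:damp} shortens \eqref{eq:factor} by a factor $1-c$ whenever $x=x_0$, uniformly in all the parameters. This happens at a fraction $P(x_0)+o(1)$ of the positions. Averaging over the $k$ chosen positions with Maclaurin's inequality proves \eqref{eq:pair}.

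Finally, $\cD_W$ is self-adjoint on each block. So \eqref{eq:weights}, \eqref{eq:lohi}, \eqref{eq:repro} and \eqref{eq:pair} give
\[
|\Tr T_0^\lo(A_0^w)^\circ|\lesssim Ne^{nCs}\big(e^{n(\varepsilon C_1-c)\gamma}+e^{-n\gamma}\big).
\]
The constants $c$ and $C_1$ do not depend on $\varepsilon$ or $\gamma$, so we may take $\varepsilon C_1<c/2$. For small $s$ and $\eta$ this contradicts \eqref{eq:corr}, and the proof of Theorem~\ref{th:main} is complete.

\section{Exact Reliability below the Critical Rate}
\label{sec:exact}
The best possible strengthening of Theorem~\ref{th:main} near the critical rate is that $E=\Er$ on an interval below it. We prove this when the supports of the states are linearly independent, that is, when their sum is direct. This covers every binary channel with two distinct non-orthogonal pure states, and every finite constellation of two or more distinct coherent states.

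\begin{theorem}
\label{th:exact}
Assume that the states $S_x$ with $P(x)>0$ have linearly independent supports and are not all mutually orthogonal. Then there is $R_1$ with $0<R_1<\Rc$ such that
\[
E(R,P)=\Er(R,P)=E_0(1)-R,\qquad R_1\le R<\Rc .
\]
\end{theorem}
\begin{IEEEproof}
Take $\rho=1$ and $J=J_1$, with types $\tau,\sigma$ as in \eqref{eq:count}. We have $\Rc=I(J)=D(J\|Pf\omega)>0$, because $J$ vanishes on the kernels of the $S_x$ while $Pf\omega$ does not. Put $\delta=\Rc-R$ and $N=e^{nH(f)}$.

The eigenvectors $e_b$, $b=(x,j)$, with positive eigenvalues are linearly independent. Choose one, $e_{b_0}$, which is not orthogonal to all the others. Let $\phi$ be a unit vector orthogonal to all the others, and put $\epsilon=|\braket{\phi}{e_{b_0}}|^2>0$. By \eqref{eq:fix}, $F^{1/2}=\sum_bc_b\ket{e_b}\bra{e_b}$ with $c_b>0$, and $J(b,y)=c_b\sqrt{f_y}\,\omega$. Therefore
\[
z_0:=\bra\phi F\ket\phi=\epsilon c_{b_0}^2<\epsilon c_{b_0}\bra{e_{b_0}}F^{1/2}\ket{e_{b_0}}=:z_1,
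\]
and $z_1$ is $\epsilon$ times the probability of $b_0$ under $J$. Let $\Lambda$ be the sum of the projectors $\ket\phi\bra\phi$ at the $n$ positions, and put
\[
q=\frac{\pi}{2(z_1-z_0)},\quad\Xi=\cos\big(q(\Lambda/n-z_0)\big),\quad k=\Big\lfloor\frac{n\delta}{2q}\Big\rfloor .
\]
For any $l$ we have $\Xi^l=\EE\,e^{i\theta(\Lambda-nz_0)}$, where $n\theta/q$ is a sum of $l$ independent random signs.

Let $G'$ be the Gram matrix of the vectors $\Xi^ke_u$ with $u$ of type $\tau$. At one position,
\[
\bra{e_b}e^{i\theta\ket\phi\bra\phi}\ket{e_{b'}}=\braket{e_b}{e_{b'}}\big[1+\epsilon(e^{i\theta}-1)1_{\{b=b'=b_0\}}\big].
\]
Hence $G'$ is the entrywise product of $G_{\tau\tau}$ with the matrix
\[
Z(u,u')=\EE\cos^{2k}\big(q(\mathsf B/n-z_0)\big).
\]
Here $\mathsf B$ is binomial, with success probability $\epsilon$ and one trial for each position where both $u$ and $u'$ have the letter $b_0$.

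Since $0\le Z\le1$, entrywise multiplication by $Z$ does not increase the Hilbert--Schmidt norm. It increases the trace norm by at most $\max(1+|\theta|)^n\le e^{2qk}\le e^{n\delta}$. On the diagonal, $\mathsf B/n$ is subgaussian with mean $z_1+O(1/n)$, and the cosine vanishes at $z_1$. So the diagonal entries have a common value
\begin{equation}
Z_0\le(Ck/n)^k\le e^{-2n\delta}
\label{eq:diag}
\end{equation}
if $\delta$ is small.

On the other hand, the filter $\Xi^k$ hardly affects the terms counted in \eqref{eq:count}. On the support of $J$, put $v(b,y)=\braket y\phi\braket\phi{e_b}/\braket y{e_b}$. Then $\EE_Jv=\bra\phi F\ket\phi=z_0$. So, if $(u,\bm y)$ has joint type $J+O(1/n)$,
\begin{align*}
\frac{\bra{\bm y}\Xi^k\ket{e_u}}{\braket{\bm y}{e_u}}&=\EE\,e^{-i\theta nz_0}\prod_{l=1}^n\big[1+(e^{i\theta}-1)v(b_l,y_l)\big]\\
&=\EE\,e^{O(|\theta|+n\theta^2)}=1+O(\delta),
\end{align*}
because $|\theta|\le\delta$ and $\theta$ is subgaussian with variance $O(\delta/n)$. Thus $\sum_u\|Q_\sigma\Xi^ke_u\|^2\gtrsim Ne^{-n\delta}$, while $\Tr Q_\sigma\lesssim N$. By Ky Fan's principle there is a projector $\Theta$ of rank $\lesssim N$ with $\Tr\Theta G'\gtrsim Ne^{-n\delta}$. By \eqref{eq:diag}, the same bound holds for $G'-Z_0\one$, which is the entrywise product of $Z$ and $G^\circ_{\tau\tau}$.

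Split $G^\circ_{\tau\tau}$ as in \eqref{eq:split}, and write $K=K_1(G^\circ_{\tau\tau})$. We obtain
\[
Ne^{-n\delta}\lesssim\sqrt{NK}+e^{n\delta}K,
\]
so that $K\gtrsim Ne^{-2n\delta}$. Lemma~\ref{lem:gram} and \eqref{eq:count} now give $\Pe\gtrsim e^{-n[D(J)+\delta]}$. By \eqref{eq:param}, $D(J)+\delta=E_0(1)-R$. The reverse inequality is contained in \eqref{eq:known}.
\end{IEEEproof}

\begin{remark}
We leave open whether the conclusion of Theorem~\ref{th:exact} holds for all the channels of Theorem~\ref{th:main} with $\Rc>0$. We have made no attempt to optimize $R_1$, and for invertible states our proof of Theorem~\ref{th:main} gives no explicit value for the gap.
\end{remark}

\end{document}
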